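# The binary and plus-minus GCD algorithms are Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of steps of the binary GCD algorithm, on random inputs up to $N$, is asymptotically Gaussian. We obtain the optimal rate of convergence, a local limit theorem, and expansions of the mean and variance with power-saving errors. The same results hold for the plus-minus algorithm and extend to general additive costs. Following Morris, we split Brent's transfer operator into a compact part and a small part. We add a Dolgopyat estimate proved by counting lattice points, and a method for passing from $L^1$ estimates to integer inputs.

## 1. Results

Fix one of the two digit sets
$$\mathcal D=\{(1,k):k\ge1\}\quad(\text{binary}),\qquad \mathcal D=\{(\pm1,k):k\ge2\}\quad(\text{plus-minus}).$$
For odd integers $0<u<v$ there is a unique way to write
$$v=qu+2^kv',\qquad (q,k)\in\mathcal D,\quad v'>0\text{ odd}.$$
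One step replaces $(u,v)$ by $(u,v')$, sorted into increasing order. The algorithm stops when the two entries are equal.

The first choice is Stein's binary algorithm [14]. The second is the plus-minus algorithm of Brent and Kung [6], in the form that compares the two integers. We do not treat the systolic variant that replaces comparisons by a counter.

The *letter* of a step is $a=(q,k,e)$, where $e=1$ if $v'<u$ and $e=0$ otherwise. A *cost* is a real function $c$ on letters, not identically zero, with $|c(q,k,e)|\le c_0k$. Let $X(u,v)$ be the sum of $c$ over the run. The costs $1$, $k$ and $e$ count steps, shifts and exchanges. For general positive integers, $X$ is the cost of the pair of odd parts.

Let $\Omega_N$ be the set of pairs $1\le u<v\le N$, with or without each of the restrictions "both odd" and "coprime". Give it the uniform probability $\mathbb P_N$.

**Theorem 1.** For either algorithm, any cost, and each of the four choices of $\Omega_N$, there are real constants $\mu,\mu',\nu,\nu'$ and $\delta>0$, with $\nu>0$, such that the following hold.

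(a) $\mathbb E_NX=\mu\log N+\mu'+O(N^{-\delta})$ and $\operatorname{Var}_NX=\nu\log N+\nu'+O(N^{-\delta})$.

(b) Uniformly in $y\in\mathbb R$,
$$\mathbb P_N\Big(\frac{X-\mu\log N}{\sqrt{\nu\log N}}\le y\Big)=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-x^2/2}dx+O\Big(\frac1{\sqrt{\log N}}\Big).$$

(c) If the values of $c$ are integers with greatest common divisor $1$, then uniformly in $m\in\mathbb Z$,
$$\mathbb P_N(X=m)=\frac{1}{\sqrt{2\pi\nu\log N}}\exp\Big(-\frac{(m-\mu\log N)^2}{2\nu\log N}\Big)+O\Big(\frac1{\log N}\Big).$$

The constants $\mu,\nu$ do not depend on the choice of $\Omega_N$. For the number of steps,
$$\mu_{\rm binary}=\frac{2}{2\log2-\int_0^1\log(1-x)\,\xi(x)\,dx},\qquad \mu_{\pm}=\frac{2}{3\log2-\frac12\int_0^1\log(1-x^2)\,\xi(x)\,dx},$$
where $\xi$ is the stationary density of the respective algorithm (Section 4).

Part (c) shows that the rate in (b) is optimal. The last formula shows that the plus-minus algorithm averages fewer than $2/3$ of a step per input bit. Brent's numerical value for the binary algorithm is about $0.706$ [5].

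### Previous results

For the classical Euclidean algorithm, Hensley [8] proved a Gaussian law. Baladi and Vallée [4] proved the analogue of Theorem 1 for the standard, centred and odd division algorithms, using Dolgopyat's method [7].

For the binary algorithm, Brent [5] proposed a heuristic model, and Vallée [15] proved $\mathbb E_NX\sim\mu\log N$ for the basic costs. Morris [11] made Brent's model rigorous, treated general nonnegative costs, and proved the formula for $\mu_{\rm binary}$. His proof also gives $\operatorname{Var}_NX=o(\log^2N)$ on odd inputs. To my knowledge these are the best previous results. In [12], Morris lists the binary algorithm among the settings to which the Gaussian law might be extended, and where a Dolgopyat estimate "is unavailable or may even be impossible".

For the plus-minus algorithm I know of no earlier proof even of an asymptotic formula for the mean. See [16] for a survey of the area.

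Thus everything in Theorem 1 is new except the leading term of the binary mean.

### Method

Morris's key idea is to study Brent's averaged operator directly, on a space that tolerates its singularity at $0$, and to write it as a compact operator plus a small one. We do this on a space spanned by indicators of intervals, because the plus-minus operator creates discontinuities. Such spaces go back to de Souza and were applied to transfer operators by Arbieto and Smania [2].

Two further steps are needed.

* **A Dolgopyat estimate (Section 5).** Such estimates are known for random matrix products [10] and for finite contracting systems with overlaps [1, 3]. Our branches are infinite in number, need not contract, and may be only partly defined. We use oscillatory integrals as in [4], but obtain the required non-concentration from the integrality of the matrices.
* **A passage to integers (Section 7).** The usual method evaluates a resolvent at one point, which is meaningless in our space. We instead stop each run at size $N^{0.95}$ and compare the counts for $N$ and $\kappa N$, with $1\le\kappa\le2$.

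Throughout, $C$ denotes a positive constant that may change from line to line. The norms $\|\cdot\|_p$ are taken on $(0,1)$.

## 2. The random model

For $(q,k)\in\mathcal D$ and real $0\le u\le v$ with $v>0$, let $F_{q,k}(u,v)$ be the sorted pair $(u,v')$, where $v'=(v-qu)/2^k$. This map is $1$-Lipschitz in the maximum norm, and
$$v'\le\min(\tfrac12,2^{-k/2})\,v.\tag{1}$$
So the product of the entries falls by a factor of at least $2^{k/2}$. In particular, $X(u,v)=O(\log v)$.

Since $\sum_{\mathcal D}2^{-k}=1$, we may draw digits independently with probabilities $2^{-k}$. Write $\mathbf E$ for expectation in this model. For $\omega\in\mathcal D^n$, let $K$ be the sum of its $k$'s and $F_\omega$ the composite map, with the first digit applied first. Define
$$F_\omega(y,1)=r_\omega(y)\,(T_\omega y,1),\qquad 0\le y\le1.$$
Then $T_\omega$ is continuous, and $r_\omega\in(0,1]$ is $1$-Lipschitz.

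A step with letter $a$ is inverted by the matrix $M_a$, acting on columns, where
$$M_{(q,k,0)}=\begin{pmatrix}1&0\\q&2^k\end{pmatrix},\qquad M_{(q,k,1)}=\begin{pmatrix}0&1\\2^k&q\end{pmatrix}.$$
For a word $h=a_1\cdots a_n$ put $|h|=n$, $M_h=M_{a_1}\cdots M_{a_n}$ and $c(h)=\sum c(a_i)$. Let $J_h$ be the open interval of $x\in(0,1)$ for which all the vectors $M_{a_i}\cdots M_{a_n}(x,1)$ lie in $\{0<u<v\}$. We discard words with $J_h=\emptyset$. No single letter is discarded. Write
$$M_h(x,1)=V_h(x)\,(h(x),1),\quad V_h(x)=\alpha_hx+\beta_h,\quad H_h=|\alpha_h|+|\beta_h|,\quad I_h=h(J_h).$$

At most $2^n$ words have a given digit sequence $\omega$. Their intervals $I_h$ partition $(0,1)$, up to the finitely many points at which two entries become equal. On $I_h$ we have $T_\omega=h^{-1}$, and $r_\omega$ is affine. On $J_h$,
$$r_\omega\circ h=1/V_h,\qquad |h'|=2^KV_h^{-2},\qquad 1\le V_h\le H_h\le3^K,\qquad V_h(x)^2\ge2^nx.\tag{2}$$
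The last inequality follows from (1).

Let $\mathcal P$ be the set of coprime odd pairs $0<u<v$. The matrices $M_a$ preserve oddness and coprimality of odd pairs. Uniqueness of each step therefore gives the following fact.

**(A)** If $z=(u,v)\in\mathcal P$, the pairs whose run passes through $z$ are exactly the $M_hz$ with $u/v\in J_h$. Each occurs once, the empty word giving $z$ itself, and $X(M_hz)=c(h)+X(z)$.

Define
$$L_{h,s}f=1_{J_h}V_h^{-2s}\,f\circ h,\qquad \mathcal L_{s,w}=\sum_ae^{wc(a)}L_{a,s}.$$
Then $\mathcal L_{s,w}^n=\sum_{|h|=n}e^{wc(h)}L_{h,s}$. Put $L_h=L_{h,1}$ and $\mathcal L=\mathcal L_{1,0}$. In the binary case $\mathcal L$ is Brent's operator. By (2),
$$\int g\,L_hf=2^{-K}\int_{I_h}(g\circ T_\omega)\,f.\tag{3}$$
So if $y$ has density $f$, then $T_\omega y$ has density $\mathcal L^nf$. Also $\mathcal L_{1+it,i\tau}$ has norm at most $1$ on $L^1$ for real $t,\tau$.

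**Lemma 2.** There is $\rho<1$ such that, for all $n$ and $y$,
$$\sum_{\omega\in\mathcal D^n}2^{-K/2}r_\omega(y)\le C\rho^n,\qquad \sum_{|h|=n}2^{-K}|I_h|^{3/2}\le C\rho^n.$$

*Proof.* Let $\Phi(u,v)=\sqrt{uv}+\varepsilon v$ with $\varepsilon=10^{-4}$. For both digit sets and $0\le x\le1$,
$$\sum_{\mathcal D}2^{-k}\sqrt{1-qx}\le1-\frac{x^2}8,\qquad\sum_{\mathcal D}2^{-k/2}\le4,\qquad\sum_{\mathcal D}2^{-3k/2}(1-qx)\le0.6.$$
Bounding the larger entry by the sum of the entries gives
$$\sum_{\mathcal D}2^{-k/2}\Phi(F_{q,k}(x,1))\le\Phi(x,1)-\tfrac18x^{5/2}+\varepsilon(4x-0.4).$$
The right side is strictly less than $\Phi(x,1)$, as one sees separately for $x<0.1$ and $x\ge0.1$. By compactness it is at most $\rho\,\Phi(x,1)$ for some $\rho<1$. Iterating, with homogeneity and $\varepsilon v\le\Phi\le2v$, gives the first bound.

The mean of $|T_\omega'|=2^{-K}r_\omega^{-2}$ over $I_h$ is at most $1/|I_h|$. Jensen's inequality for the power $-1/2$ gives $2^{-K}|I_h|^{3/2}\le\int_{I_h}2^{-K/2}r_\omega$. Now sum over $h$. ∎

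## 3. Compact plus small

Let $B$ be the space of functions $f=\sum_jb_j1_{I_j}$, with countably many intervals $I_j\subset(0,1)$ and finite *weight* $\sum|b_j||I_j|^{1/2}$. Let $\|f\|_B$ be the infimum of the weights of such representations. This is a Banach space, being a quotient of an $\ell^1$ space, and $\|f\|_1\le\|f\|_2\le\|f\|_B$.

For $f\ge0$, let $\|f\|_+\ge\|f\|_B$ be the infimum over representations with all $b_j\ge0$. It is countably subadditive.

Write $\operatorname{var}$ for total variation. If $g$ is continuous and of bounded variation on the closure of an interval $J$, then
$$\|g1_J\|_B\le C|J|^{1/2}(\sup|g|+\operatorname{var}g).\tag{4}$$
Indeed, cut $J$ into $2^j$ equal cells, and let $g_j$ be constant on each cell, equal to a value of $g$ on its closure. Then $g_{j+1}-g_j$ has weight at most $2(2^{-j}|J|)^{1/2}\operatorname{var}g$, and we sum over $j$. If $g\ge0$, choosing minimum values proves (4) for $\|\cdot\|_+$.

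**Lemma 3.** Let $3/4\le\Re s\le2$, let $I$ be an interval and let $y\in I$. For a word $h$ with digits $\omega$,
$$\|L_{h,s}1_I\|_B\le C\,2^{-K/2}\,9^{K|\Re s-1|}\,|I|^{1/2}\big(r_\omega(y)+|s||I|\big).$$
For $s=1$ the same holds for $\|\cdot\|_+$.

*Proof.* Let $r_*=\sup_{I\cap I_h}r_\omega\le r_\omega(y)+|I|$ and $r_j=2^{-j}r_*$. Cut $I\cap I_h$ into the intervals on which $r_j/2<r_\omega\le r_j$. Only those with $r_j\ge3^{-K}$ occur. Let $o_j$ be the oscillation of $r_\omega$ on the $j$th piece, so that $\sum o_j\le|I|$.

The image of that piece under $T_\omega$ has length at most $4\cdot2^{-K}r_j^{-2}|I|$. On this image, $L_{h,s}1_I=(r_\omega\circ h)^{2s}$ has modulus at most $r_j^{2\Re s}$ and variation at most $2|s|r_j^{2\Re s-1}o_j$. By (4), its contribution is at most
$$C\,2^{-K/2}|I|^{1/2}r_j^{2\Re s-2}(r_j+|s|o_j).$$
Sum over $j$. ∎

**Lemma 4.** There are $n_0\ge1$ and $d_0>0$ such that, if $\Re s=1$ and $|I|\le d_0/|s|$,
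$$\sum_{|h|=n_0}\|L_{h,s}1_I\|_B\le\tfrac18|I|^{1/2}.$$
For $s=1$ the same holds for $\|\cdot\|_+$.

*Proof.* Fix $n$ and a finite set $\mathcal F\subset\mathcal D^n$. If $d_0$ is small, then for each $\omega\in\mathcal F$ the interval $I$ meets at most two of the corresponding $I_h$. For any $\omega$ it meets at most $2^n$. By Lemmas 2 and 3, the sum over words of length $n$ is at most
$$C|I|^{1/2}\Big(\rho^n+2^n\sum_{\omega\notin\mathcal F}2^{-K/2}+8^nd_0\Big).$$
Choose first $n$, then $\mathcal F$, then $d_0$. ∎

Let $\Pi_m$ average a function over each of $m$ equal cells of $(0,1)$. An interval $I$ partly covers at most two cells. So $1_I-\Pi_m1_I$ is a combination of indicators of intervals of length at most $1/m$, with weight at most $4|I|^{1/2}$. Also $\Pi_mf$ is a combination of cell indicators with weight at most $m^{1/2}\|f\|_1$. Hence
$$\|f-\Pi_mf\|_1\le4m^{-1/2}\|f\|_B.\tag{5}$$
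Moreover, if a bounded operator $A$ on $L^1$ satisfies $\|A1_I\|_B\le b|I|^{1/2}$ whenever $|I|\le1/m$, then
$$\|A(f-\Pi_mf)\|_B\le4b\|f\|_B,\qquad\|A\Pi_mf\|_B\le b\,m^{1/2}\|f\|_1.\tag{6}$$

Fix $0<\varepsilon_0<1/8$ with $(9e^{c_0})^{2\varepsilon_0}\le2^{1/4}$. Let $\mathcal R$ be the region $|\Re s-1|<2\varepsilon_0$, $|\Re w|<2\varepsilon_0$.

**Proposition 5.**

(i) On $\mathcal R$, the operators $\mathcal L_{s,w}$ form a holomorphic family on $B$, and
$$\|\mathcal L_{s,w}f\|_1\le C\|f\|_1,\qquad\|\mathcal L_{s,w}f\|_B\le C\|f\|_B+C|s|^{1/2}\|f\|_1.$$

(ii) There is $\theta<1$ such that, for $\Re s=1$ and $\Re w=0$, the essential spectral radius of $\mathcal L_{s,w}$ is at most $\theta$, and
$$\|\mathcal L^n_{s,w}f\|_B\le C\theta^n\|f\|_B+C|s|^{1/2}\|f\|_1.\tag{7}$$

(iii) For $f\ge0$,
$$Z_n(f):=\sum_{|h|=n}\|L_hf\|_+\le C\theta^n\|f\|_++C\|f\|_1.\tag{8}$$

*Proof.* (i) The $L^1$ bound follows from (2) and (3). For the other bound, sum Lemma 3 over letters and use (6) with $m=\lceil|s|\rceil$. By (4), multiplication by $1_{J_a}\log V_a$ is bounded on $B$, so $L_{a,s}$ is entire in $s$. The sum over letters converges locally uniformly by Lemma 3.

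(ii) Take $m=\lceil|s|/d_0\rceil$ and write
$$\mathcal L_{s,w}^{n_0}=\mathcal L_{s,w}^{n_0}\Pi_m+\mathcal L_{s,w}^{n_0}(1-\Pi_m).$$
The first term has finite rank. By Lemma 4 and (6), it maps $L^1$ to $B$ with norm $O(|s|^{1/2})$, and the second term has norm at most $1/2$ on $B$. This bounds the essential spectral radius by $\theta=2^{-1/n_0}$. Iteration and (i) give (7).

(iii) Cutting long intervals into pieces of length between $d_0/2$ and $d_0$, Lemma 4 gives $Z_{n_0}(1_I)\le\frac18|I|^{1/2}+C|I|$ for every $I$. Thus $Z_{n_0}(f)\le\frac18\|f\|_++C\|f\|_1$. Applying this to each $L_hf$ gives $Z_{n+n_0}(f)\le\frac18Z_n(f)+C\|f\|_1$. For $n<n_0$, Lemma 3 gives $Z_n(f)\le C\|f\|_+$. ∎

Part (iii) is a growth lemma of the kind used by Chernov and Dolgopyat for standard pairs.

## 4. The eigenvalue 1

**Lemma 6.** If $S\subset(0,1)$ has positive measure and $\mathcal L1_S=0$ almost everywhere off $S$, then $S$ has full measure.

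*Proof.* Given $\varepsilon>0$, choose an interval $I$ with $|I\setminus S|\le\varepsilon|I|$. The density $g=\mathcal L^n(1_I/|I|)$ has mass at most $\varepsilon$ off $S$. By (8), $\|g\|_+<C_1$ for large $n$, where $C_1$ is independent of $I$. So $g=\sum p_j1_{I_j}/|I_j|$, with $p_j\ge0$ and
$$\sum p_j=1,\qquad\sum p_j|I_j|^{-1/2}\le C_1,\qquad\sum p_j\frac{|I_j\setminus S|}{|I_j|}\le\varepsilon.$$
By Markov's inequality, some $I_j$ has $|I_j|\ge(3C_1)^{-2}$ and $|I_j\setminus S|\le3\varepsilon$. Let $\varepsilon\to0$ along a sequence for which the endpoints converge. We find that $S$ contains an open interval $I'$, up to a null set.

Up to null sets, every $T_\omega$ maps $S$ into $S$. Choose $(u,v)\in\mathcal P$ with $u/v\in I'$, and let $\omega$ be the digit sequence of its run. Then $T_\omega(u/v)=1$, so $T_\omega I'$ contains an interval ending at $1$. The map $T_{1,2}$ sends this onto an interval starting at $0$. For large $k$, the latter contains $[0,1/(2^k+1)]$, which $T_{1,k}$ maps onto $[0,1]$. ∎

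**Proposition 7.** Suppose $t,\tau$ are real and $\mathcal L_{1+it,i\tau}f=f$ with $0\ne f\in L^1$. Then $t=0$, $e^{i\tau c(a)}=1$ for every letter $a$, and $f$ is almost everywhere nonzero with constant argument.

*Proof.* We have $|f|\le\mathcal L|f|$, and the integrals agree, so equality holds. By Lemma 6, $f\ne0$ almost everywhere. Put $\varphi=f/|f|$. Equality in the triangle inequality gives
$$\varphi(x)=e^{i\tau c(a)}V_a(x)^{-2it}\varphi(a(x))\quad\text{for almost every }x\in J_a.\tag{9}$$
Put $\Psi(u,v)=v^{-2it}\varphi(u/v)$ for $0<u<v$, extend $\Psi$ symmetrically, and let $G(y)=\Psi(y,1)$ for $y>0$. Then (9) says $\Psi(z)=e^{i\tau c(a)}\Psi(M_az)$. Applying the digit $(1,k)$ to the pair $(1,1+y)$ gives
$$G(y/2^k)=e^{i\tau c(1,k,e)}G(1+y),$$
where $e=1$ exactly when $y<2^k$.

Write $\approx$ when the ratio of two functions of $y$ is almost everywhere constant on each interval $(m,m+1)$, $m=0,1,\dots$. Using $k=2$, $4$ and $2$ in turn,
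$$G(y)\approx G(1+4y)\approx G(y/4)\approx G(1+y).$$
So for each integer $m\ge1$, the function $\varphi(1/(m+x))$ is a unimodular constant times $(m+x)^{2it}\varphi(x)$. We have reduced to ordinary continued fractions.

For a continued fraction branch $g(x)=[0;m_1,\dots,m_j+x]$, iteration gives
$$\varphi(g(x))=\zeta_g(1+b_gx)^{2it}\varphi(x),\qquad|\zeta_g|=1,\quad\frac1{m_j+1}\le b_g\le\frac1{m_j}.$$
The intervals $g(0,1)$ of depth $j$ partition $(0,1)$ up to a countable set. Their lengths tend uniformly to $0$, and $\sup|g'|\le4\inf|g'|$. Approximating $\varphi$ in $L^1$ by continuous functions therefore shows that
$$\sum_{g\text{ of depth }j}|g(0,1)|\,\inf_{z\in\mathbb C}\|\varphi\circ g-z\|_1\longrightarrow0.$$

By the distortion bound, the intervals with $m_j=1$ have total length bounded below, and so do those with $m_j=3$. Passing to subsequences, we find $b\in[\frac12,1]$ and $b'\in[\frac14,\frac13]$ such that both $(1+bx)^{2it}\varphi(x)$ and $(1+b'x)^{2it}\varphi(x)$ are constant almost everywhere. Hence $t=0$ and $\varphi$ is constant. Now (9) gives $e^{i\tau c(a)}=1$. ∎

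Since $\mathcal L$ preserves integrals, $1$ lies in its spectrum on $B$. By Proposition 5(ii), it is an isolated eigenvalue of finite multiplicity. By Proposition 7, no nonzero fixed vector has integral zero. So the fixed vectors are the multiples of a single probability density $\xi\in B$. There is no Jordan block, since integrating $(\mathcal L-1)f=\xi$ would give $0=1$.

We apply analytic perturbation theory for a simple isolated eigenvalue [9, Ch. VII]. Near $(1,0)$ it gives a holomorphic eigenvalue $\lambda(s,w)$ and rank-one projection $P_{s,w}$ with
$$(1-\mathcal L_{s,w})^{-1}=\frac{P_{s,w}}{1-\lambda(s,w)}+\text{a holomorphic family}.\tag{10}$$

Differentiate the eigenvalue equation and integrate. For one random step from a point $y$ with density $\xi$, (3) gives
$$\lambda_w(1,0)=\mathbf E\,c,\qquad\lambda_s(1,0)=\mathbf E\log r^2.$$
Now $r^2\,Ty=y(1-qy)2^{-k}$. Also $\mathbf E\log Ty=\mathbf E\log y$, which is finite because $\xi\in L^2$. Therefore
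$$\mathfrak h:=-\lambda_s(1,0)=\mathbf E\big(k\log2-\log(1-qy)\big)>0.$$
The implicit function theorem gives a holomorphic $\sigma(w)$ with
$$\lambda(\sigma(w),w)=1,\qquad\sigma(0)=1,\qquad\sigma'(0)=\mathbf E\,c/\mathfrak h.\tag{11}$$

## 5. A Dolgopyat estimate

**Lemma 8.** If $|t|\ge2$, $2^n\ge t^2$ and $|z_h|\le1$, then
$$\Big\|\sum_{|h|=n}z_h1_{J_h}V_h^{-2-2it}\Big\|_1\le Cn|t|^{-1/60}.$$

*Proof.* Put $\eta=|t|^{-1/30}$.

*Step 1: discarding a small part.* Keep only the words with $K\le1/\eta$ and $|J_h|\ge\eta$. Restrict each of them to the interval
$$G_h=\{x\in J_h:\ x\ge\eta,\ |\beta_h|\le V_h(x)/\eta\},$$
and drop it if $G_h$ is empty. By (3), the discarded mass is a probability in the random model with $y$ uniform.

The condition on $K$ loses at most $3n\eta$, since $\mathbf E\,k\le3$. By (8), $\sum_h\|L_h1\|_2\le C$. So by Cauchy–Schwarz, the conditions $|J_h|\ge\eta$ and $x\ge\eta$ lose $O(\eta^{1/2})$.

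For the last condition, write the initial larger entry as $v_0=\alpha u+\beta v$ in terms of the current pair, and put $p=\beta v/v_0$. Initially $p=1$, and after $n$ steps $p=\beta_h/V_h(x)$. Substituting $v=qu+2^kv'$ shows that one step replaces $p$ by $p(1-qu/v)$, or by $1$ minus this number. The factor $1-qu/v$ is nonnegative and has conditional mean at most $1$. Hence $\mathbf E|p|\le n+1$ after $n$ steps, and the loss is at most $(n+1)\eta$.

The total loss is $O(n\eta^{1/2})$. For the remaining words, (2) and the definition of $G_h$ give
$$V_h\ge\eta^2H_h/3\ \text{ on }G_h,\qquad|t|^{1/2}\le H_h\le3^{1/\eta}.\tag{12}$$

*Step 2: each bottom row belongs to at most $2\eta^{-2}$ remaining words.* The entries $\alpha_h,\beta_h$ are coprime, since their sum is odd and $\det M_h=\pm2^K$. Suppose two words $h,g$ of length $n$ have the same bottom row and determinant, and $J_h\cap J_g\ne\emptyset$. Their top rows differ by an integer multiple of the bottom row, so $h(x)-g(x)$ is an integer. Both values lie in $(0,1)$ on the overlap, so $M_h=M_g$. Applying (A) at an odd fraction in the overlap gives $h=g$.

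So words with a given bottom row and determinant have disjoint intervals $J_h$, and at most $1/\eta$ of them remain. There are at most $2/\eta$ determinants.

*Step 3: counting lattice points.* Step 2 and (12) give $\sum_hH_h^{-2}\le C\eta^{-3}$.

Put $D=\alpha_h\beta_g-\alpha_g\beta_h$. Call $g$ *close* to $h$ if $|D|\le|t|^{-1/2}H_hH_g$. The bottom rows of such $g$ with $Y\le H_g<2Y$ lie in a rectangle with sides $O(Y)$ and $O(Y|t|^{-1/2})$. This rectangle contains $O(Y+Y^2|t|^{-1/2})$ lattice points. Summing over the $O(1/\eta)$ dyadic ranges allowed by (12),
$$\sum_{g\text{ close to }h}H_g^{-2}\le C\eta^{-3}|t|^{-1/2}.$$

*Step 4: the $L^2$ norm.* Put
$$\mathcal I_{h,g}=\int_{G_h\cap G_g}(V_hV_g)^{-2}(V_h/V_g)^{-2it}\,dx.$$
By (12), $|\mathcal I_{h,g}|\le C\eta^{-8}(H_hH_g)^{-2}$ for all pairs. If $g$ is not close to $h$, write the integrand as
$$\frac{1}{-2itD}\cdot\frac1{V_hV_g}\cdot\frac d{dx}(V_h/V_g)^{-2it}.$$
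The function $1/(V_hV_g)$ has at most two intervals of monotonicity. Integration by parts gives $|\mathcal I_{h,g}|\le C\eta^{-4}|t|^{-1/2}(H_hH_g)^{-2}$.

By Step 3, the remaining sum has squared $L^2$ norm at most
$$\sum_{h,g}|\mathcal I_{h,g}|\le C\eta^{-14}|t|^{-1/2}=C\eta.$$
With Step 1, this proves the lemma. ∎

**Proposition 9.** There are $\varepsilon_1,t_0,A>0$ such that $1-\mathcal L_{s,w}$ is invertible on $B$, with
$$\|(1-\mathcal L_{s,w})^{-1}\|_B\le|\Im s|^A,$$
whenever $|\Re s-1|\le\varepsilon_1$, $|\Re w|\le\varepsilon_1$ and $|\Im s|\ge t_0$.

*Proof.* For large $Q$ use the norm $\|f\|_{(Q)}=\|f\|_1+Q^{-1/2}\|f\|_B$. Let $n$ be the least integer with $\max(\theta,\rho,\frac12)^n\le Q^{-5}$, so that $n=O(\log Q)$.

First suppose $\Re s=1$, $\Re w=0$ and $Q/2\le|\Im s|\le2Q$. Write $\mathcal M=\mathcal L_{s,w}^n$, and let $\|f\|_{(Q)}\le1$.

Put $f_0=\Pi_{\lceil Q^2\rceil}f$. By (5), $\|f-f_0\|_1\le4Q^{-1/2}$. Both $f_0$ and $|f_0|$ have $B$-norm at most $2Q$. Put $f_1=\mathcal Mf_0$. Then (7) gives
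$$\|f_1\|_B\le CQ^{1/2},\qquad\|f_1\|_2\le\big\|\mathcal L^n|f_0|\big\|_B\le C.$$

Let $Y=Q^{1/120}$. Extend $f_11_{\{|f_1|\le Y\}}$ by zero, and let $f_2$ be its average over translations in $[0,Q^{-2}]$. Then $|f_2|\le Y$, and $f_2$ has Lipschitz constant at most $2YQ^2$. The truncation changes $f_1$ by $O(1/Y)$ in $L^1$. Translation by $b$ changes $1_I$ by at most $2b^{1/2}|I|^{1/2}$ in $L^1$, and so changes $f_1$ by at most $2b^{1/2}\|f_1\|_B$. Thus $\|f_1-f_2\|_1\le C/Y$.

In each term of $\mathcal Mf_2$, replace $f_2$ by one of its values on $I_h$. By (3) and Lemma 2, the total $L^1$ error is at most
$$2YQ^2\sum_{|h|=n}2^{-K}|I_h|^2\le CYQ^2\rho^n.$$
Lemma 8 bounds the resulting sum by $CYnQ^{-1/60}$. Altogether, $\|\mathcal M^2f\|_1\le CQ^{-1/120}\log Q$.

By (7), $\|\mathcal Mg\|_{(Q)}\le C\theta^n\|g\|_{(Q)}+C\|g\|_1$ for every $g\in B$. Hence, for large $Q$,
$$\|\mathcal L_{s,w}^{3n}\|_{(Q)}\le Q^{-1/150}.\tag{13}$$

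Now we move the real parts. Fix real $t,\tau$ with $|t|=Q$, and $b_1,b_2\in[-\varepsilon_0,\varepsilon_0]$. The function
$$z\longmapsto\log\big\|\mathcal L^{3n}_{1+it+b_1z,\;i\tau+b_2z}\big\|_{(Q)}\big/\log Q$$
is subharmonic near the half-disc $\{|z|\le1,\ \Re z\ge0\}$. Proposition 5(i) gives $\|\mathcal L_{s,w}\|_{(Q)}\le C$ for these parameters, so the function is at most a constant $A_1>0$. On the imaginary diameter it is at most $-1/150$, by (13).

By the two-constants theorem [13], it is at most $A_1\varpi(z)-(1-\varpi(z))/150$, where $\varpi(z)$ is the harmonic measure of the arc. Since $\varpi(z)\to0$ as $z\downarrow0$, this bound is at most $-1/300$ at some fixed real $z_0>0$.

Put $\varepsilon_1=z_0\varepsilon_0$. In the stated region, with $Q=|\Im s|$ large, we have shown that $\|\mathcal L_{s,w}^{3n}\|_{(Q)}\le1/2$. The Neumann series therefore has norm at most $2\sum_{j<3n}C^j=Q^{O(1)}$. Changing back to $\|\cdot\|_B$ costs a factor $O(Q^{1/2})$. ∎

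## 6. Counting predecessors in $L^1$

From now on we work in one of two regimes, with estimates uniform in $w$.

* **Regime I:** $|w|\le w_0$, where $w_0$ is sufficiently small.
* **Regime II:** $w=i\tau$, where $\tau$ ranges over a compact set of reals, each of which has $e^{i\tau c(a)}\ne1$ for some letter $a$.

For bounded $\Im s$, combine Propositions 5(ii) and 7, formula (10), and compactness. For large $\Im s$, use Proposition 9. We obtain $0<\delta_1<\varepsilon_0$ such that $(1-\mathcal L_{s,w})^{-1}$ is holomorphic on the strip $|\Re s-1|\le\delta_1$, except for a simple pole at $\sigma(w)$ in Regime I. We shrink $w_0$ so that $|\sigma(w)-1|<\delta_1/2$. The resolvent then has norm $O(|s|^A)$ on the two boundary lines and for large $|\Im s|$.

For $\gamma\ge1$ put $|(u,v)|_\gamma=\max(\gamma u,v)$. This parameter is needed only for even inputs. Fix a smooth nonincreasing $\chi_0$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\eta\le1$ put $\chi(y)=\chi_0((y-1)/\eta)$. Summing over words of all lengths, define
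$$A_R(x)=\sum_he^{wc(h)}1_{J_h}(x)\,\chi\big(|M_h(x,1)|_\gamma/R\big).$$

**Proposition 10.** There is an integer $p\ge1$ such that the following hold, uniformly in $R\ge1$, $\gamma$, $\eta$ and $\kappa\in[1,2]$. In Regime I,
$$\|A_R-\kappa^{-2\sigma(w)}A_{\kappa R}\|_1\le C\eta^{-p}R^{2-2\delta_1}.$$
In Regime II, the same bound holds for $\|A_R\|_1$.

*Proof.* Let $\Re s=1+\delta_1$. By (3), Cauchy–Schwarz, Jensen's inequality and Lemma 2,
$$\|\mathcal L_{s,w}^n\|_{L^1\to L^1}\le\sup_y\mathbf E\big[e^{c_0|\Re w|K}r_\omega(y)^{2\delta_1}\big]\le\big(\mathbf E\,e^{2c_0|\Re w|k}\big)^{n/2}(C\rho^n)^{2\delta_1}.$$
This decays exponentially if $w_0$ is small. So on this line the sum over all words converges absolutely in $L^1$ and equals the resolvent.

Let $f_s(x)=\max(\gamma x,1)^{-2s}$. By (4), $s\mapsto f_s$ is holomorphic into $B$, with $\|f_s\|_B\le C|s|$ on the strip, uniformly in $\gamma$. On $J_h$ we have $L_{h,s}f_s(x)=|M_h(x,1)|_\gamma^{-2s}$.

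Put $\hat\chi(s)=2\int_0^\infty\chi(y)y^{2s-1}dy$. Integration by parts gives $\hat\chi(s)=O(\eta^{-p}|s|^{-p})$ on the strip, for any fixed $p$. Take $p>A+2$. Mellin inversion gives, in $L^1$,
$$A_R=\frac1{2\pi i}\int_{\Re s=1+\delta_1}\hat\chi(s)R^{2s}(1-\mathcal L_{s,w})^{-1}f_s\,ds.$$
Move the line to $\Re s=1-\delta_1$. The new integral is $O(\eta^{-p}R^{2-2\delta_1})$. In Regime II there is no residue. In Regime I the residue is $R^{2\sigma(w)}$ times a function independent of $R$, so it cancels in the stated difference. ∎

## 7. Passing to integer inputs

We first need a crude pointwise bound. Below, $N\ge2$, and $W=N^{C_2|\Re w|}$ for a sufficiently large constant $C_2$.

**Lemma 11.** If $1<v\le4N$ and $0<R\le2N/v$, then on $[1/v,1)$
$$\sup|A_R|+\operatorname{var}A_R\le CW(N/v)^{14}\log N.$$

*Proof.* Put $R_1=4N/v$. A contributing word has $V_h(x)\le R_1$ for some $x\in J_h$ with $x\ge1/v$. Apply its matrices to $(x,1)$ from right to left. The larger entry never decreases, so it stays at most $R_1$. Split the word into three parts, some possibly empty.

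1. First come letters with $e=0$. They keep the smaller entry equal to $x$, and by (1) each multiplies the larger by at least $2^{k/2}$. Their $k$'s sum to at most $2\log_2R_1$.
2. Next comes one letter with $e=1$. It satisfies $2^kx\le2R_1$, so $k\le\log_2(8N)$.
3. Both entries are now at least $1$. Each remaining letter multiplies their product by at least $2^{k/2}$, so the remaining $k$'s sum to at most $4\log_2R_1$.

There are at most four letters for each $k$, hence at most $5^m$ words with $K\le m$. Since $6\log_25<14$, only $O(R_1^{14}\log N)$ words contribute. Each has $K=O(\log N)$, so $|e^{wc(h)}|\le W$.

Finally, $|M_h(x,1)|_\gamma$ is convex in $x$. So $1_{J_h}\chi(|M_h(x,1)|_\gamma/R)$ takes values in $[0,1]$ and has intervals as its superlevel sets. Its variation is therefore at most $2$. ∎

Put
$$S_\gamma(N)=\sum_{z\in\mathcal P,\ |z|_\gamma\le N}e^{wX(z)}.$$

**Proposition 12.** There is $\delta>0$ such that, uniformly in $N>0$ and $\gamma\ge1$,
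$$S_\gamma(N)=U_\gamma(w)N^{2\sigma(w)}+O(N^{2-\delta})$$
in Regime I. Here $U_\gamma$ is holomorphic, $U_\gamma=O(\gamma^{-\delta/2})$, and $|2\sigma(w)-2|\le\delta/8$. In Regime II, $S_\gamma(N)=O(N^{2-\delta})$.

*Proof.* Consider Regime I, with $N\ge2$ and $\kappa\in[1,2]$. Write $\sigma=\sigma(w)$.

Let $\tilde S(N)=\sum_{z\in\mathcal P}e^{wX(z)}\chi(|z|_\gamma/N)$. There are $O(\eta N^2+N)$ pairs with $N<|z|_\gamma\le(1+\eta)N$, so
$$S_\gamma(N)-\tilde S(N)=O\big(W(\eta N^2+N)\big).$$

Put $M=N^{0.95}$. Let $\mathcal C$ be the set of $(u,v)\in\mathcal P$ with $v>M$ whose successor has both entries at most $M$. Every run starting above $M$ passes through exactly one point of $\mathcal C$. We use this same set for both $N$ and $\kappa N$. By (A),
$$\tilde S(N)-\kappa^{-2\sigma}\tilde S(\kappa N)=\sum_{(u,v)\in\mathcal C,\ v\le4N}e^{wX(u,v)}D_v(u/v)+O(WM^2),$$
where $D_v=A_{N/v}-\kappa^{-2\sigma}A_{\kappa N/v}$.

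*Terms with $v\le N^{0.995}$.* Comparing $D_v(u/v)$ with the mean of $D_v$ on $[u/v,(u+1)/v)$ gives
$$\sum_{u=1}^{v-1}|D_v(u/v)|\le v\|D_v\|_1+\operatorname{var}_{[1/v,1)}D_v.$$
By Proposition 10 and Lemma 11, the sum of the right side over $M<v\le N^{0.995}$ is
$$O\big(\eta^{-p}N^{2-\delta_1/100}+WN^{1.7}\log N\big).$$

*Terms with $v>N^{0.995}$.* There are at most $M^2$ possible successors. Each has $O(\log N)$ immediate predecessors with $v\le4N$. By Lemma 11, each value $D_v(u/v)$ is $O(WN^{0.07}\log N)$. So these values have total modulus $O(WN^{1.97}\log^2N)$.

Choose $\delta=\delta_1/(400p)$ and $\eta=N^{-2\delta}$. Collecting the estimates,
$$S_\gamma(N)-\kappa^{-2\sigma}S_\gamma(\kappa N)=O(W^2N^{2-2\delta}).$$
Keeping $\delta$ fixed, shrink $w_0$ so that $W^2\le N^\delta$ and $|2\sigma-2|\le\delta/8$. Then
$$\big|N^{-2\sigma}S_\gamma(N)-(\kappa N)^{-2\sigma}S_\gamma(\kappa N)\big|\le CN^{2-\delta-2\Re\sigma},$$
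and the exponent is at most $-7\delta/8$. Summing over dyadic ranges shows that $N^{-2\sigma}S_\gamma(N)$ converges uniformly to a bounded holomorphic function $U_\gamma(w)$, with the stated error.

For $N<2$ the sum is empty and the estimate is trivial. Taking $N=\gamma/2$, where the sum is also empty, gives $U_\gamma=O(\gamma^{-\delta/2})$.

In Regime II, use $D_v=A_{N/v}$. The same estimates then bound $S_\gamma(N)$ directly, with $W=1$. ∎

## 8. Proof of Theorem 1

**The four input sets.** The $O(N\log N)$ pairs with equal odd parts have cost zero. Every other pair is, as an unordered pair, uniquely of the form
$$\{2^idu,\ 2^jdv\},\qquad(u,v)\in\mathcal P,\quad d\text{ odd},\quad i,j\ge0,$$
and its cost is $X(u,v)$. The restriction "both odd" means $i=j=0$. The restriction "coprime" means $d=1$ and $ij=0$. Summing over the permitted triples,
$$\sum_{\Omega_N}e^{wX}=\sum_{d,i,j}S_{\max(1,2^{i-j})}\Big(\frac N{2^jd}\Big)+O(N\log N).$$

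Terms with $i>j+\log_2N$ vanish. Apply Proposition 12 to the others. Their errors sum to $O(N^{2-\delta}\log N)$. In Regime I, adding the main terms for the omitted $i$ changes the total by $O(N^{2\Re\sigma(w)-\delta/2})$. Hence
$$\sum_{\Omega_N}e^{wX}=U(w)N^{2\sigma(w)}+O(N^{2-\delta/4}),$$
where $U$ is holomorphic and $U(0)=\lim|\Omega_N|/N^2>0$.

Divide by the value at $w=0$, shrink $w_0$, and replace $\delta$ by $\delta/8$. With $\ell=\log N$, we obtain for large $N$
$$\log\mathbb E_Ne^{wX}=(2\sigma(w)-2)\ell+\log\frac{U(w)}{U(0)}+O(N^{-\delta}),\qquad|w|\le w_0.\tag{14}$$
The error term is holomorphic and vanishes at $0$. In Regime II the same summation gives, for some $\delta'>0$,
$$\mathbb E_Ne^{i\tau X}=O(N^{-\delta'}).\tag{15}$$

**Mean and variance.** Differentiate (14) once and twice at $0$, using Cauchy's estimates for the error. This gives (a), with $\mu=2\sigma'(0)$ and $\nu=2\sigma''(0)\ge0$. The formulas for $\mu_{\rm binary}$ and $\mu_\pm$ follow from (11), since $\mathbf E\,k$ equals $2$ and $3$ respectively.

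**Positivity of $\nu$.** If $\nu=0$, then $\operatorname{Var}_NX$ is bounded. For every sufficiently small fixed $\tau$ and all $N$, we then have
$$|\mathbb E_Ne^{i\tau X}|\ge1-\tfrac12\tau^2\operatorname{Var}_NX\ge\tfrac12.$$
But $c\not\equiv0$, so (15) applies to every sufficiently small $\tau\ne0$. This is a contradiction.

**The limit laws.** We finish with the argument of Hwang's quasi-powers theorem, as used in [4]. By (14) there is $\tau_0\in(0,\pi)$ such that, for $|\tau|\le\tau_0$,
$$\big|\mathbb E_Ne^{i\tau(X-\mu\ell)}-e^{-\nu\ell\tau^2/2}\big|\le C(|\tau|+\ell|\tau|^3)e^{-\nu\ell\tau^2/4}.\tag{16}$$
Esseen's smoothing inequality bounds the error in (b) by
$$C\int_{-\tau_0}^{\tau_0}(1+\ell\tau^2)e^{-\nu\ell\tau^2/4}\,d\tau+C\ell^{-1/2}=O(\ell^{-1/2}).$$

For (c), use
$$\mathbb P_N(X=m)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-im\tau}\,\mathbb E_Ne^{i\tau X}\,d\tau.$$
The hypothesis on $c$ places the range $\tau_0\le|\tau|\le\pi$ in Regime II, so it contributes $O(N^{-\delta'})$. On $|\tau|\le\tau_0$, the right side of (16) has integral $O(1/\ell)$. Extending the Gaussian integral to $\mathbb R$ changes it by an amount exponentially small in $\ell$ and gives the stated main term. ∎

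## References

1. A. Algom, F. Rodriguez Hertz, Z. Wang, *Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures*, arXiv:2306.01275.
2. A. Arbieto, D. Smania, *Transfer operators and atomic decomposition*, arXiv:1903.06943.
3. S. Baker, T. Sahlsten, *Spectral gaps and Fourier dimension for self-conformal sets with overlaps*, arXiv:2306.01389.
4. V. Baladi, B. Vallée, *Euclidean algorithms are Gaussian*, J. Number Theory 110 (2005), 331–386.
5. R. P. Brent, *Analysis of the binary Euclidean algorithm*, in Algorithms and Complexity, Academic Press, 1976, 321–355.
6. R. P. Brent, H. T. Kung, *Systolic VLSI arrays for linear-time GCD computation*, in VLSI 83, North-Holland, 1983.
7. D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998), 357–390.
8. D. Hensley, *The number of steps in the Euclidean algorithm*, J. Number Theory 49 (1994), 142–182.
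9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.
10. J. Li, *Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups*, arXiv:1811.06484.
11. I. D. Morris, *A rigorous version of R. P. Brent's model for the binary Euclidean algorithm*, Adv. Math. 290 (2016), 73–143; arXiv:1409.0729.
12. I. D. Morris, *A short proof that the number of division steps in the Euclidean algorithm is normally distributed*, arXiv:1502.07616.
13. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995, §4.3.
14. J. Stein, *Computational problems associated with Racah algebra*, J. Comput. Phys. 1 (1967), 397–405.
15. B. Vallée, *Dynamics of the binary Euclidean algorithm: functional analysis and operators*, Algorithmica 22 (1998), 660–685.
16. B. Vallée, *Euclidean dynamics*, Discrete Contin. Dyn. Syst. 15 (2006), 281–352.
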